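\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Nuclear dimension over infinite dimensional spaces]{Finite nuclear dimension for homeomorphisms of infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\begin{abstract}
Let $T$ be a homeomorphism of a compact metrizable space $X$ of arbitrary dimension. We show that if $C(X)\rtimes\Z$ has finite nuclear dimension, then the points with discrete orbits form a finite dimensional set and the system has a local version of the small boundary property. We prove the converse under a regularity assumption on orbit closures, which holds for finite dimensional spaces, for distal systems, and for minimal homeomorphisms of locally compact spaces. This extends the theorem of Hirshberg and Wu to infinite dimensional spaces.
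\end{abstract}
\maketitle

Winter and Zacharias \cite{WZ} extended covering dimension to $C^*$-algebras by means of the nuclear dimension. One would like to read off from a dynamical system whether this invariant is finite for its crossed product. Let $T$ be a homeomorphism of a compact metrizable space $X$. If $X$ is finite dimensional, the answer is always positive. This is due to Toms and Winter \cite{TW} for minimal $T$, to Szab\'o \cite{Sz} for aperiodic $T$, and to Hirshberg and Wu in general. Their estimate \cite[Theorem 5.1]{HW} is
\[
 \dimnuc(C(X)\rtimes\Z)\le 2(\dim X)^2+6\dim X+4 .
\]
Their later work \cite{HW2} allows larger groups, still over finite dimensional spaces.

If $X$ is infinite dimensional, the answer depends on $T$. For minimal systems it is given by the small boundary property of \cite{LW}, which in that case amounts to mean dimension zero \cite{Li}. Sufficiency comes from the work of Elliott and Niu \cite{EN}, and necessity is proved in a recent preprint of OpenAI \cite{OA1}.

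This paper treats systems which need not be finite dimensional, minimal or free. Write $S$ for the set of points which are isolated in their orbits, that is, the periodic points together with the non-recurrent ones. A \emph{local measure} is an invariant Radon measure, possibly infinite, on an open invariant subset of $X$. A closed set $F$ is \emph{null} if $\mu(F\sm S)=0$ for every local measure $\mu$. The system has the \emph{local small boundary property} if the open sets with null boundary form a basis. Finally, a point $x\notin S$ is \emph{regular} if each neighborhood of $x$ is charged by some local measure concentrated on $\overline{T^{\Z}x}\sm S$, and \emph{irregular} otherwise.

\begin{Main}
Let $T$ be a homeomorphism of a compact metrizable space $X$.
\begin{enumerate}
\item If $C(X)\rtimes\Z$ has finite nuclear dimension, then $(X,T)$ has the local small boundary property, and $\dim S\le\dimnuc(C(X)\rtimes\Z)$.
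\item If $(X,T)$ has the local small boundary property, and the union of $S$ with the set of irregular points has dimension at most $n$, where $n\geq0$, then $\dimnuc(C(X)\rtimes\Z)\le 3n+9$.
\end{enumerate}
In particular, if the irregular points form a finite dimensional set, then the nuclear dimension is finite exactly when $\dim S<\infty$ and the local small boundary property holds.
\end{Main}

Second countable locally compact spaces are covered by adding a fixed point at infinity. Here are some special cases.
\begin{enumerate}
\item[(a)] If $X$ is a countable union of finite dimensional closed sets, then the nuclear dimension lies between $\dim S$ and $3\max\{\dim S,0\}+9$, for every $T$. For finite dimensional $X$ this recovers the finiteness theorem of \cite{HW}, with a bound which is smaller as soon as $\dim X\ge2$.
\item[(b)] There are no irregular points if all recurrent points are almost periodic, as in a distal system. The same holds for a minimal homeomorphism of a locally compact space.
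\item[(c)] An aperiodic system whose crossed product has finite nuclear dimension has the small boundary property. No marker property needs to be assumed.
\end{enumerate}

The small boundary assertion in (1) relies on the preprint \cite{OA1}. Part (2) and case (a) do not. We have not tried to optimize the constants. The theorem also falls short of a characterization for all systems, and we do not know the answer to the following.

\medskip
\noindent\textbf{Question:} Do $\dim S<\infty$ and the local small boundary property imply finite nuclear dimension when the set of irregular points is infinite dimensional?
\medskip

We now outline the proofs. For (2), we split off the short periodic orbits as in \cite{HW}. Boundedly many families of towers cover the rest, except for a compact null set of recurrent points. Recurrence provides many almost identical copies of this set inside the towers. If one of the approximating maps takes a different constant weight on each copy, then an almost central unitary enlarges it so as to include the missing part. Absorbing a term by unitary equivalence goes back to work on extensions \cite{BW,EFS}. Moving a boundary to distant places of the same local type is the idea behind the work of Guo, Li, Zhang and Zhu on uniform Roe algebras \cite{GLZZ}.

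For (1), we first extract markers from Cuntz comparison between functions of the canonical unitary. With them we group the visits of an orbit to a given open set into longer and longer blocks. Inserting a small proportion of constant letters, in the manner of \cite{Go} and \cite{LW}, produces a minimal system on a compact space. We show that its crossed product inherits finite nuclear dimension. By \cite{OA1} it has small boundaries, and we carry these back to $X$.

Section \ref{sec:prelim} contains notation and general lemmas, and Section \ref{sec:thin} proves the upper bound. Sections \ref{sec:markers} and \ref{sec:minimal} construct the markers and the minimal system. The theorem and its corollaries are assembled in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A=C(X)\rtimes\Z$, with $ufu^*=f\circ T^{-1}$. For $x\in X$, the representation $\pi_x$ on $\ell^2(\Z)$ is given by $\pi_x(f)\delta_j=f(T^jx)\delta_j$ and $\pi_x(u)\delta_j=\delta_{j+1}$. An element $\sum_{|k|\le p}f_ku^k$ has \emph{propagation} at most $p$. We write $X_{\le N}$ for the set of points of period at most $N$. A \emph{segment} of length $r$ is a tuple $(x,Tx,\dots,T^{r-1}x)$, and its points are counted with repetitions. A set $Z$ is \emph{$r$-separated} if $Z\cap T^jZ=\emptyset$ for $1\le j\le r$. We put $Z^{+r}=\bigcup_{|j|\le r}T^jZ$.

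A linear map $\Phi\colon B\to B'$ between $C^*$-algebras \emph{admits $k$ colors} on $(\cF,\eps)$ if there are finite dimensional algebras $D_i$, completely positive contractions $\psi_i\colon B\to D_i$ and order zero contractions $\varphi_i\colon D_i\to B'$ such that $\|\sum_{i=1}^k\varphi_i\psi_i(a)-\Phi(a)\|<\eps$ for $a\in\cF$. We freely use the permanence properties of nuclear dimension from \cite[Section 2]{WZ}, and the dimension theory of separable metric spaces from \cite{Eng}. We also need three quoted results.

\begin{thm}\label{thm:quoted}\mbox{}
\begin{enumerate}
\item \cite[Proposition 2.1]{HW} If some positive power of $T$ is the identity, then $\dimnuc(A)\le\dim X+1$.
\item \cite[Theorem 1 and Lemma 1]{Ro} Let $\dimnuc(B)\le d$ and $a,b_0,\dots,b_d\in B_+$. If $d_\tau(a)\le\frac12d_\tau(b_i)$ for all $i$ and all lower semicontinuous $2$-quasitraces $\tau$, then $a$ is Cuntz subequivalent to $b_0\oplus\dots\oplus b_d$.
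\item \cite{OA1} Suppose that $X$ is infinite, $T$ is minimal and $\dimnuc(A)<\infty$. Then $(X,T)$ has the small boundary property: $X$ has a basis of open sets whose boundaries have measure zero for all invariant probability measures.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:lower}
The set $S$ is $\sigma$-compact, and $\dim S\le\dimnuc(A)$.
\end{lem}

\begin{proof}
Fix a metric. The set $S$ is a countable union of compact sets $K$ of two kinds. In the first, all points of $K$ have the same period $p$ and $K$ is $(p-1)$-separated. In the second, there is $c>2\operatorname{diam}K$ with $\operatorname{dist}(x,T^jx)\ge c$ for all $x\in K$ and $j\ne0$. Either way $K$ is clopen in $Z=\overline{T^\Z K}$, and the corner of $C(Z)\rtimes\Z$ cut by $1_K$ is $C(K\times\T)$ or $C(K)$. Hence $\dim K\le\dimnuc(A)$, and the countable sum theorem applies.
\end{proof}

Next is a form of Kulesza's general position argument \cite{Ku}.

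\begin{lem}\label{lem:generic}
Let $K_1,K_2,\dots\subset X$ be compact, with $\dim K_r\le d_r<\infty$. For a dense set of $(g_1,\dots,g_p)\in C(X,\R^p)$, the following holds for all $r$ and $x\in K_r$: there are at most $d_r$ pairs $(y,i)$ with $y\in T^\Z x$ and $g_i(y)=0$.
\end{lem}

\begin{proof}
Take a compact $K\subset K_r$ and $d_r+1$ pairs $(t_\nu,i_\nu)$ such that the sets $T^{t_\nu}K\times\{i_\nu\}$ are disjoint. The functions $g_{i_\nu}\circ T^{t_\nu}|_K$ can be perturbed independently. As $\dim K\le d_r$, having no common zero is an open dense condition. Countably many such conditions imply the conclusion, so Baire's theorem finishes the proof.
\end{proof}

The last lemma is of Weyl--von Neumann type. It is used in both halves of the theorem.

\begin{lem}\label{lem:absorb}
For every $\eps>0$ there is $m\in\N$ with the following property. Let $B$ be unital, let $h,w\in B_+$ satisfy $h+w\le1$, and let $V_1,\dots,V_m\in B$ satisfy
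\begin{equation}\label{eq:copies}
 V_i^*V_j=\delta_{ij}w,\qquad wV_j=0,\qquad hV_j=\tfrac jmV_j .
\end{equation}
Then there is a unitary $U\in B$ such that $\|UhU^*-(h+w)\|<\eps$, and $\|[U,a]\|<\eps$ for every contraction $a$ which commutes to within $1/m$ with $h$ and with all $V_j$ and $V_j^*$.
\end{lem}

\begin{proof}
Fix $M>4/\eps$, and put $\Delta(t)=\diag(t,1/M,2/M,\dots,1)$ for $t\in[0,1]$. There is a continuous path of unitaries $R(t)\in M_{M+1}$ with $\|R(t)\Delta(t)R(t)^*-\Delta(0)\|\le2/M$. Indeed, while $t$ runs through $[j/M,(j+1)/M]$, rotate the entry $t$ past the entry $(j+1)/M$.

Suppose there is a counterexample for each $m$, and pass to the ultraproduct $\mathbf B$ over $m$. For $1\le j\le M$ and $l\ge0$, the sequence $(V_{\lfloor jm/M\rfloor-l})_m$ defines an element $W_{j,l}$. These elements have orthogonal ranges, and $W_{j,l}^*W_{j,l}=w$, $wW_{j,l}=0$ and $hW_{j,l}=\frac jMW_{j,l}$. Let $J$ be the ideal of $C^*(1,h,w)$ generated by $w$. It has the strictly positive element $c=\sum_l2^{-l}h^lwh^l$. Put $y_0=c^{1/2}$ and $y_j=\sum_l2^{-l/2}W_{j,l}h^l$. Then $y_i^*y_j=\delta_{ij}c$. If $y_j=s_jc^{1/2}$ is the polar decomposition, then $\kappa(e_{ij}\otimes b)=s_ibs_j^*$ defines a homomorphism $M_{M+1}(J)\to\mathbf B$. It satisfies $h\kappa(b)=\kappa(\Delta(h)b)$ and $\kappa(e_{00}\otimes w)=w$.

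The unitary $U_0=R(h+w)^*R(h)$ lies in $1+M_{M+1}(J)$. So $U=1+\kappa(U_0-1)$ is a unitary, and
\[
 UhU^*-(h+w)=\kappa\big(U_0\Delta(h)U_0^*-\Delta(h+w)\big)
\]
has norm at most $4/M$. Also, $U$ lies in the unital $C^*$-algebra generated by $h$ and the $W_{j,l}$. It therefore commutes with every sequence $(a_m)$ of contractions as in the statement. Lifting $U$ to a sequence of unitaries gives a contradiction.
\end{proof}

For such $a$ we get $\|(h+w)a-UhaU^*\|<2\eps$. Thus $a\mapsto(h+w)a$ needs no more colors than $a\mapsto ha$.

\section{Systems with thin boundaries}\label{sec:thin}

In this section we fix an invariant set $E\supset S$ with $\dim E\le n$, where $n\ge0$. A closed set $F$ is \emph{thin} if it is null and, for every $x\notin E$, its intersection with $\overline{T^\Z x}$ is nowhere dense in $\overline{T^\Z x}$. We assume that the open sets with thin boundary form a basis, and prove the following.

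\begin{prop}\label{prop:upper}
Under this assumption, $\dimnuc(A)\le3n+9$.
\end{prop}

First we show that a thin set can be moved off itself within any neighborhood.

\begin{lem}\label{lem:move}
Let $F$ be thin, let $K\subset F\sm E$ be compact, and let $V\supset K$ be open. Then $K$ is a finite union of compact sets $K_t$, $t\in\Z$, such that the sets $T^tK_t$ are pairwise disjoint and contained in $V\sm F$.
\end{lem}

\begin{proof}
By nowhere density, the open invariant set $O=T^\Z(V\sm F)$ contains $K$. Fix $x\in K$. Let $k_r$ and $v_r$ count the times $j\in[-r,r]$ with $T^jx\in K$ and $T^jx\in V\sm F$, respectively. Since $x$ is recurrent, $v_r\to\infty$. We claim that $v_r\ge12k_r$ for some $r$. Otherwise $k_r\to\infty$, and the measures $k_r^{-1}\sum_{|j|\le r}\delta_{T^jx}$ are asymptotically invariant and bounded on compact subsets of $O$. A vague limit is then a local measure with $\mu(K)\ge1$, although $F$ is null.

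So on one of the intervals $[0,r]$ and $[-r,0]$, the point $x$ visits $V\sm F$ at least six times as often as $K$. By compactness there are $R\in\N$ and continuous functions $c,s_+,s_-\colon X\to[0,1]$ such that $\supp c\subset V\sm F$, such that $s_++s_-\ge1$ on $K$, and such that
\[
 \max_{0\le r\le R}\ \sum_{j=0}^r(c-6s_\pm)(T^{\pm j}x)\ge0\qquad(x\in X).
\]
(Outside $\supp s_\pm$, take $r=0$.) Define continuous functions
\[
 a_+=\max_{0\le r\le R}\sum_{j=0}^{r-1}(c-6s_+)\circ T^j,\qquad
 a_-=\max_{0\le r\le R}\sum_{j=1}^{r}(c-6s_-)\circ T^{-j}.
\]
Then $c-6s_++a_+\circ T\ge a_+$ and $c-6s_-+a_-\ge a_-\circ T$. For $a=(a_+-a_-)/2$ this gives
\begin{equation}\label{eq:coboundary}
 c+a\circ T-a\ge3(s_++s_-).
\end{equation}

Define $c_t$ for $t\in\Z$ by $c_0=0$ and $c_{t+1}=c_t+c\circ T^t$. We have $c_{-R}\le a\le c_{R+1}$, and $c_{-R}<c_{R+1}$ on $K$. Hence the relatively open sets
\[
 O_t=\{x\in K: c(T^tx)>0,\ |c_t(x)-a(x)|<3/2\},\qquad |t|\le R,
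\]
cover $K$. Suppose that $x\in O_t$ and $T^jx\in O_{t-j}$ with $j>0$. Then $|c_j(x)+a(T^jx)-a(x)|<3$, contradicting the sum of \eqref{eq:coboundary} over $x,\dots,T^{j-1}x$. So the sets $T^tO_t$ are disjoint, and we take a closed shrinking of this cover.
\end{proof}

Write $E=E_0\cup\dots\cup E_n$ with each $E_i$ invariant and of dimension at most zero. To do so, take a zero dimensional $F_\sigma$-subset of $E$ whose complement has smaller dimension, replace it by the union of its translates, and repeat in the complement. For $i\le n$, a closed set has \emph{type $i$} if it misses $E_i$. It has \emph{type $n+1$} if it is thin. Each type is preserved by translates, closed subsets and finite unions. For each $i$, the open sets whose boundary has type $i$ form a basis.

\begin{lem}\label{lem:cut}
Let $\ell\in\N$, let $N=(n+2)(2\ell+1)$, and let $K\subset X\sm X_{\le N}$ be compact. There are $f_1,f_2\in C(X)_+$ with $f_1+f_2\le1$, with equality on $K$, such that $\|f_\nu\circ T-f_\nu\|\le2/\ell$ and $\supp f_\nu$ contains no orbit, for $\nu=1,2$.
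\end{lem}

\begin{proof}
For $\zeta\colon X\to[0,1]$ put $\widetilde\zeta=\max_{|j|\le\ell}(1-|j|/\ell)\,\zeta\circ T^j$. Choose $e\colon X\to[0,1]$ continuous, equal to $1$ on $K$ and supported off $X_{\le N}$. Let $K'=\supp\widetilde e$.

For each type $i$, cover $K'$ by finitely many open sets $U_1,U_2,\dots$ which are $N$-separated and have boundaries of type $i$. Put $U_k'=U_k\sm\bigcup_{l<k}(\overline{U_l'})^{+N}$ and $Z_i=\bigcup_kU_k'$. Then $Z_i$ is open and $N$-separated, and $K'\sm Z_i^{+N}$ has type $i$. The orbits contained in $K'\sm\bigcup_iZ_i$ thus form a closed invariant set which is thin and misses $E$. Such a set is empty.

By compactness there is a continuous $\zeta\colon X\to[0,1]$, supported in $\bigcup_iZ_i$, such that the interior of $\{\zeta=1\}$ meets every orbit contained in $K'$. Take $f_1=\widetilde\zeta$ and $f_2=(\widetilde e-\widetilde\zeta)_+$. Along any orbit, $\supp f_1$ has density at most $N/(N+1)$. The other assertions are clear.
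\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
It suffices to approximate a finite set of elements $gu^k$, with $g\in C(X)$, $\|g\|\le1$ and $|k|\le k_0$. Fix $\eps>0$, and take $m$ from Lemma \ref{lem:absorb}. Let $\ell$ be large. Below, $o(1)$ stands for a bound which depends only on $k_0$ and $\ell$ and tends to zero as $\ell\to\infty$.

\emph{Step 1: short orbits.} Put $N=(n+2)(2\ell+1)$. By Theorem \ref{thm:quoted}(1), the quotient $C(X_{\le N})\rtimes\Z$ has nuclear dimension at most $n+1$. We lift its approximations and cut them by a quasicentral approximate unit, exactly as in the first half of the proof of \cite[Theorem 5.1]{HW}. This gives a positive contraction $e\in C_c(X\sm X_{\le N})$ such that $a\mapsto a-e^{1/2}ae^{1/2}$ admits $n+2$ colors on the given set, to within $\eps$.

It remains to approximate the elements $e^{1/2}gu^ke^{1/2}$ with $2n+8$ colors. They form a finite set $\cF$ of elements $gu^k$ of the same kind, whose coefficients $g$ are supported in $K=\supp e$. Take $f_1,f_2$ from Lemma \ref{lem:cut}. Call a set \emph{small} if $f_1$, $f_2$ and all these coefficients vary on it by less than $1/\ell$.

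\emph{Step 2: elementary functions.} Take finitely many open sets $B$, with heights $r_B$, such that the levels $T^jB$ $(0\le j<r_B)$ are small and pairwise disjoint. Take positive contractions $\lambda_B\in C_c(B)$, and functions $p_B\colon\Z\to[0,1]$ supported in $[0,r_B)$ with $|p_B(j+1)-p_B(j)|\le3/\ell$. We call $c\in C(X)$ \emph{elementary} if it is within $1/\ell$ of $\sum_{B,j}p_B(j)\,\lambda_B\circ T^{-j}$ for some such data.

In that case $a\mapsto ca$ admits one color on $(\cF,o(1))$. Indeed, pick $x_B\in B$, put $\psi(a)=\bigoplus_Bp_B^{1/2}\pi_{x_B}(a)p_B^{1/2}\in\bigoplus_BM_{r_B}$, and use the order zero map $\varphi(e^B_{ij})=u^i\lambda_Bu^{-j}$.

\emph{Step 3: towers.} Let $f$ be $f_1$ or $f_2$. There is $\Lambda$ such that $\supp f$ has a compact neighborhood $L$ which contains no segment of length $\Lambda$; we use the same $\Lambda$ for both functions. Call the maximal segments in $L$ its \emph{components}. They are the classes of a closed equivalence relation, so they form a compact Hausdorff space.

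For each type $i$, choose an open set $O_i$ with $\supp f\subset O_i\subset L$ and with boundary of type $i$. Choose also a finite disjoint family $\mathcal P_i$ of small open sets such that $H_i=\partial O_i\cup(X\sm\bigcup\mathcal P_i)$ has type $i$. Let $G_i$ be the union of the components which miss $H_i$. It is open in $L$, and $L\sm G_i$ has type $i$. The sets
\[
 B=\{x: T^jx\in O_i\cap P_j\ (0\le j<r),\ \ T^{-1}x,T^rx\notin\overline{O_i}\},\qquad P_j\in\mathcal P_i,
\]
are the bases of disjoint towers which cover $G_i\cap O_i$, and $B\cap G_i$ is closed in $G_i$. Consequently $\lambda f$ is elementary whenever $\lambda\colon L\to[0,1]$ is continuous, constant on components and supported in $G_i$.

Let $F$ be the union of the two sets $L\sm G_{n+1}$, and let $W\subset F$ be the union of the two sets $L\sm\bigcup_iG_i$. Then $F$ is thin, and $W$ is compact and misses $E$.

\emph{Step 4: copies of $W$.} Put $D=4\ell+\Lambda$. The points of $W^{+\ell}$ are aperiodic. So $W^{+\ell}$ is a finite union of compact sets $K^b$, each contained in a $D$-separated open set $V^b$ such that $T^lV^b$ is small for $|l|\le2\ell$. Go through the pairs $(b,j)$, $1\le j\le m$, one at a time. Apply Lemma \ref{lem:move} to $K^b\subset V^b$ and to the thin set $(F\cup F')^{+D}$, where $F'$ is the union of the translates obtained so far.

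After enlarging the resulting sets slightly, we have open sets $U^b_{j,t}\subset V^b$ which cover $W^{+\ell}$ for each $j$. The compact sets $T^t\overline{U^b_{j,t}}\subset V^b$ are pairwise disjoint, and their union is $D$-separated and misses $F^{+D}$. Choose positive contractions $\theta^b_j\in C_c(V^b)$ equal to $1$ on $\bigcup_tT^tU^b_{j,t}$, with disjoint supports whose union is still $D$-separated and misses $F^{+D}$. Let $\beta(l)=\min\{1,(2-|l|/\ell)_+\}$, and put
\[
 \beta_j=\sum_{b,l}\beta(l)\,\theta^b_j\circ T^{-l},\qquad
 \gamma=\sum_j\beta_j,\qquad h=\sum_j\tfrac jm\beta_j .
\]
Both $h$ and $\gamma-h$ are elementary, and $\supp\gamma$ misses $F$.

Choose positive contractions $\xi^b_{j,t}\in C_c(U^b_{j,t})$ such that $\xi=\sum_{b,t}(\xi^b_{j,t})^2$ is independent of $j$, is at most $1$, and equals $1$ near $W^{+\ell}$. Put
\[
 \widetilde V_j=(2\ell+1)^{-1/2}\sum_{|l|\le\ell}\sum_{b,t}u^{l+t}\xi^b_{j,t}u^{-l}.
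\]
The summands have orthogonal ranges, also for different $j$. Hence $\widetilde V_i^*\widetilde V_j=\delta_{ij}\bar\xi$, where $\bar\xi$ is an average of translates of $\xi$ and equals $1$ near $W$. Also $h\widetilde V_j=\frac jm\widetilde V_j$. The commutator of $\widetilde V_j$ with $u$ is $o(1)$, because the sum over $l$ telescopes. Its commutators with the coefficients $g$ and their conjugates have norm at most $1/\ell$, because each summand has source and range in one small set $T^lV^b$.

\emph{Step 5: counting colors.} For $f=f_1,f_2$, choose a partition of unity $\lambda_0,\dots,\lambda_{n+1},\lambda_\infty$ on $L$ which is constant on components. We require that $\supp\lambda_i\subset G_i$ for $i\le n+1$, that $\bar\xi=1$ on $\supp\lambda_\infty$, and that $\lambda_{n+1}=1$ on $L\cap\supp\gamma$. This is possible because $\bar\xi=1$ near $W$ and $L\cap\supp\gamma\subset G_{n+1}$. Let $w$ be the sum of the two functions $\lambda_\infty f$. Then
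\begin{equation}\label{eq:sum}
 (f_1+f_2)(1-\gamma)+\gamma=\sum_f\Big(\sum_{i=0}^n\lambda_if+\lambda_{n+1}f(1-\gamma)\Big)+(\gamma-h)+(h+w),
\end{equation}
and the left side equals $1$ on $K$.

The function $\lambda_{n+1}f(1-\gamma)$ is a sum of two elementary functions. To see this, put $\theta=\sum\theta^b_j$. For $x$ in a base $B$ and $0\le i<r_B$,
\[
 1-\gamma(T^ix)=\Big(1-\sum_j\theta(T^jx)\Big)+\sum_j\theta(T^jx)\big(1-\beta(i-j)\big),
\]
where $j$ ranges over $(-2\ell,r_B+2\ell)$. The functions $\theta\circ T^j$ which occur here have disjoint supports, so the terms of the last sum live on disjoint subtowers.

Finally, $\|w\circ T-w\|\le4/\ell$. The elements $V_j=\widetilde V_jw^{1/2}$ satisfy \eqref{eq:copies}, and $h$, $V_j$ and $V_j^*$ commute with $\cF$ up to $o(1)$. By Lemma \ref{lem:absorb}, for large $\ell$ the map $a\mapsto(h+w)a$ admits one color on $(\cF,2\eps+o(1))$. Thus \eqref{eq:sum} uses $2(n+3)+2=2n+8$ colors, as needed.
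\end{proof}

\section{Markers from finite nuclear dimension}\label{sec:markers}

In this section and the next we assume that $d=\dimnuc(A)<\infty$.

\begin{lem}\label{lem:marker}
For every $P\ge2$ there is $N(P)$ with the following property. For each compact $K\subset X\sm X_{\le N(P)}$ there is an open set $Z$ such that $K\subset Z^{+2P}$ and every segment of length $P$ meets $Z$ at most four times.
\end{lem}

\begin{proof}
Put $\lambda=e^{\pi i/P}$, and let $\kappa>0$ be small in terms of $P$. Choose nonzero, pairwise orthogonal $g_0,\dots,g_d\in C(\T)_+$ supported within $\kappa$ of $\lambda$. Choose a continuous $f\colon\T\to[0,1]$ with $f(1)=1$, supported in an arc whose Lebesgue measure is less than a third of that of each $\{g_i>0\}$.

Let $K\subset X\sm X_{\le N}$ be compact, let $Y$ be the union of the orbits contained in $K^{+2P}$, and put $B=C(Y)\rtimes\Z$. Suppose first that $Y\ne\emptyset$. Take $\chi_k\in C(Y)_+$ with $N$-separated supports and $\sum\chi_k^2=1$. Then $\sum_k\chi_kp(u)\chi_k=\int_\T p$ for every trigonometric polynomial $p$ of degree at most $N$. If $N$ is large, independently of $K$, it follows that each $g_i(u)$ is full in $B$ and that $d_\tau(f(u))\le\frac12d_\tau(g_i(u))$ for all tracial states $\tau$. A lower semicontinuous $2$-quasitrace with $d_\tau(g_i(u))<\infty$ is bounded, by fullness, and hence is a trace \cite{Ha}. So Theorem \ref{thm:quoted}(2) gives $f(u)\precsim\sum_ig_i(u)$. We obtain a finite sum $y=\sum y_ku^k\in B$ with
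\[
 \|y^*y-f(u)\|<1/2,\qquad\|(u-\lambda)y\|<2\kappa .
\]

Put $\phi=\sum y_k\in C(Y)$. Apply $\pi_x(y)$ to the normalized indicator functions of long intervals, which are almost fixed by $u$. Along long segments of any orbit in $Y$, the average of $|\phi|^2$ is then at least $1/3$, and that of $|\phi\circ T^{-1}-\lambda\phi|^2$ is at most $5\kappa^2$. So each orbit in $Y$ contains a point $x$ with $\phi(x)\ne0$ and
\[
 \sum_{j=1}^{3P}|\phi(T^{j-1}x)-\lambda\phi(T^jx)|^2\le50P\kappa^2|\phi(x)|^2 .
\]
Extend $\phi$ continuously to $X$. Let $Z_1$ be the open set of points $x$ with
\[
 \phi(x)\ne0,\quad|\arg\phi(x)|<\frac{3\pi}{4P},\quad
 \Big|\frac{\phi(T^jx)}{\phi(x)}-\lambda^{-j}\Big|<\frac1{10P}\quad(0\le j\le P).
\]
For small $\kappa$, it meets every orbit in $Y$. If $2\le j\le P$, then $x$ and $T^jx$ cannot both lie in $Z_1$. So a segment of length $P$ meets $Z_1$ at most twice. If $Y=\emptyset$, put $Z_1=\emptyset$.

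To fill the gaps we use Lindenstrauss's random walk function \cite{Li}. The open set $Z_1\cup(X\sm K^{+2P})$ meets every orbit. It therefore supports a continuous $\zeta\colon X\to[0,1]$ such that every sufficiently long segment meets $\{\zeta=1\}$. The function $\nu=\sum_{j\ge0}\prod_{i=0}^j(1-\zeta\circ T^{-i})$ is continuous, and $\nu(Tx)=\nu(x)+1$ when $\zeta(Tx)=0$. Let
\[
 Z_2=\{x:\nu(x)\in(-1,1)+P\Z,\ \ T^jx\notin\supp\zeta\ \ (0\le j\le P)\}.
\]
A segment of length $P$ meets $Z_2$ at most twice. If $x\in K\sm Z_1^{+2P}$, then $T^jx\in Z_2$ for some $0\le j<P$. Take $Z=Z_1\cup Z_2$.
\end{proof}

For $m\in C(X)_+$, define the \emph{mass coordinate} along the orbit of $x$ by $M_x(\tau)=\int_0^\tau m(T^{\lfloor s\rfloor}x)\,ds$. Note that $M_x(j+\tau)=M_x(j)+M_{T^jx}(\tau)$ for $j\in\Z$. We divide this mass among the markers by a dynamical Voronoi tiling, as in \cite{GLT}. Until the end of Section \ref{sec:minimal}, $\mu$ is an arbitrary $\sigma$-finite invariant Borel measure, and no choice will depend on it.

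\begin{lem}\label{lem:tiles}
Let $m\in C(X)_+$, $L>0$ and $P\ge2$. Let $K\subset X\sm X_{\le N(P)}$ be compact, with $\sum_{|j|\le P}m\circ T^j\ge L$ on $K$. There are continuous functions $\lambda^\pm$ with $M_y(-4P)\le\lambda^-(y)\le\lambda^+(y)\le M_y(4P)$ such that, with $Y=\{\lambda^-<\lambda^+\}$, the following hold.
\begin{enumerate}
\item For each $x$, the intervals $M_x(j)+(\lambda^-(T^jx),\lambda^+(T^jx))$ with $T^jx\in Y$ are disjoint. If $x\in K$, their closures cover $(0,m(x))$.
\item A segment of length $11P$ meets $Y$ at most $44$ times.
\item $\int(\lambda^+-\lambda^-)\,d\mu\le\int m\,d\mu$ and $\mu(Y\cap K^{+4P})\le\frac{44}L\int m\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $Z$ from Lemma \ref{lem:marker}, and a positive contraction $\zeta\in C_c(Z)$ with $K\subset\{\zeta=1\}^{+2P}$. Put $H(y,\tau)=16P^2\zeta(y)-\tau^2$ and
\[
 I(y)=\{\tau\in\R:H(y,\tau)>0,\ \ H(y,\tau)>H(T^jy,\tau-j)\text{ for }j\ne0\}.
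\]
Only $|j|\le8P$ matter, and each such $j$ imposes a linear condition on $\tau$. So $I(y)=(\tau^-(y),\tau^+(y))$ for continuous functions $-4P\le\tau^-\le\tau^+\le4P$, and $I(y)$ is empty unless $y\in Z$. The intervals $j+I(T^jx)$ are disjoint, and for $x\in K$ they cover all but finitely many points of $[0,1]$. Put $\lambda^\pm(y)=M_y(\tau^\pm(y))$. This gives (1) and (2). By invariance,
\[
 \int(\lambda^+-\lambda^-)\,d\mu=\int m(x)\sum_j\big|I(T^{-j}x)\cap[j,j+1]\big|\,d\mu(x)\le\int m\,d\mu .
\]
On $Y\cap K^{+4P}$ we have $\sum_{|j|\le5P}m\circ T^j\ge L$. Integrating over this set and using (2) gives the last estimate.
\end{proof}

\section{An auxiliary minimal system}\label{sec:minimal}

A \emph{stack} is a pair $a\le b$ in $C(X,\R)$, and its \emph{mass} is $m=b-a$. Given a \emph{margin} $H\in\N$, its \emph{items} are the points of the compact set
\[
 D=\{(x,i)\in X\times\Z:a(x)+H\le i\le b(x)-H\}.
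\]
We write $\widehat\mu$ for the product of $\mu$ with counting measure. An \emph{$\eps$-sign} for a real function $g$ is a locally constant function $\sigma$ with values $\pm1$ such that $\sigma g>-\eps$. This section proves the following.

\begin{prop}\label{prop:stack}
For every $\eta>0$ there is a margin $H$ with the following property. For every stack, every $g\in C(D,\R)$ and every $\eps>0$, there is a closed $F\subset D$ such that $g$ has an $\eps$-sign on $D\sm F$ and $\widehat\mu(F)\le\eta\int m\,d\mu$ for all $\mu$.
\end{prop}

We begin by describing how to pack the items of a stack into blocks. Fix a stack $(a,b)$, a margin $H\ge3$, and an irrational $\alpha\in(0,1/H)$. The \emph{weight} of $(x,i)\in X\times\Z$ is
\[
 v(x,i)=\min\{1,\ i-a(x)-H,\ b(x)-H-i\}_+ .
\]
Let $C$ be the cone over $D$. Its points are triples $(x,i,t)$ with $t\in(0,1]$, together with an apex $*$ which corresponds to $t=0$. Let $\Omega$ be a compact metrizable space containing $C$ as a clopen set. The \emph{position} of the item $(T^jy,i)$, seen from $y$, is
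\[
 p_y(j,i)=(1+\alpha)\big(M_y(j)+i-a(T^jy)\big).
\]
For fixed $y$, positions of items are at least $1+\alpha$ apart.

Now let $q\in\N$, and let $P$ and $\lambda^\pm$ come from an application of Lemma \ref{lem:tiles} to $m$. Define a new stack by
\[
 a'=(1+\alpha)\lambda^-/q,\qquad b'=(1+\alpha)\lambda^+/q .
\]
Give it any margin $H'\ge3$, and let $D'$ and $C'$ be its set of items and its cone. Put $\Omega'=C'\sqcup\Omega$. The \emph{slots} of $(y,i')\in D'$ are the integers $qi'+r$ with $0\le r<q$. By the bounds on $\lambda^\pm$, an item $(T^jy,i)$ whose position is within $1$ of a slot has $|j|\le4P$.

Let $\chi\colon\R\to[0,1]$ be continuous, with $\chi(s)=1$ for $|s|\le\frac12+\frac\alpha4$ and $\chi(s)=0$ for $|s|\ge\frac12+\frac\alpha2$. For $0\le r<q$ define $\sigma_r\colon\Omega'\to\Omega$ by
\[
 \sigma_r(y,i',t)=\Big(T^jy,\ i,\ t\,v(T^jy,i)\,\chi\big(p_y(j,i)-qi'-r\big)\Big),
\]
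where $(j,i)$ is the unique pair for which the last coordinate is positive. If there is no such pair, put $\sigma_r=*$, and do the same on $\Omega\subset\Omega'$. These maps are continuous. Let $\sigma_\bullet\colon\Omega'\to\Omega$ be the identity on $\Omega$ and $*$ on $C'$.

A \emph{substitution} is a finite list $\omega$ of maps $\Omega'\to\Omega$, consisting of $\sigma_0,\dots,\sigma_{q-1},\sigma_\bullet$ and some constant maps. If its length is $\bar q$, it induces a diagonal homomorphism $\omega^*\colon C(\Omega)\to M_{\bar q}(C(\Omega'))$. This is injective because of $\sigma_\bullet$.

\begin{lem}\label{lem:step}
For $\nu\in\N$ and $\eps>0$ there is $c(\nu,\eps)\in\N$ with the following property. Given $(a,b)$, $H$, $\alpha$, $\Omega$ and a set $\cG$ of at most $\nu$ contractions in $C(\Omega)$, there is $s\in\N$, and for each $q$ there is a list of $c(\nu,\eps)(s+\lceil q/H\rceil)$ constants, such that $\omega^*$ admits $2d+5$ colors on $(\cG,\eps)$ whenever $\omega$ includes this list. Neither $s$ nor the list depends on $P$, $\lambda^\pm$ or $H'$.
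\end{lem}

\begin{proof}
Write $\Sigma(G)=\diag(G\circ\sigma_r)_{r<q}$ for $G\in C(\Omega)$. Choose a continuous $\theta\colon\Omega\to[0,1]$ which vanishes near $*$, such that $\|(1-\theta)(G-G(*))\|<\eps/4$ for $G\in\cG$. Then $G\mapsto\Sigma((1-\theta)G)$ admits one color on $(\cG,\eps/4)$.

\emph{The main term.} Let $I\subset\Z$ be a finite set with $D\subset X\times I$. Let $\mathcal B$ be the hereditary subalgebra of $C_0((0,1],M_I\otimes A)$ generated by $t\mapsto t\diag(v(\cdot,i))_{i\in I}$. Then $\dimnuc(\mathcal B)\le2d+1$. Define a completely positive contraction $\iota\colon C(\Omega)\to\mathcal B$ by letting $\iota(G)(t)$ be diagonal, with entries $x\mapsto(\theta G)(x,i,t\,v(x,i))$.

Choose a continuous $\vartheta\colon\R\to[0,1]$ which vanishes for $|s|\ge\frac12+\frac\alpha4$ and satisfies $\sum_{k\in\Z}\vartheta(s-k)^2=1$. Put $\eta_s=\sum_k\vartheta(s-k)\delta_k\in\ell^2(\Z)$. These are unit vectors, and $\eta_s\perp\eta_{s'}$ if $|s-s'|\ge1+\alpha$. So $J_y\delta_{(j,i)}=\eta_{p_y(j,i)}$ defines an isometry on the closed span of those $\delta_{(j,i)}$ with $v(T^jy,i)>0$. For $Y\in\mathcal B$, the operator $\pi_y(Y(t))$ lives on this span. Hence $\varrho_{y,t}(Y)=J_y\pi_y(Y(t))J_y^*$ is a representation of $\mathcal B$.

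Given $s_0\in\N$ and $(y,i')\in D'$, let $\kappa\colon\Z\to[0,1]$ be the distance to the complement of the slots, divided by $s_0$ and truncated at $1$. Put
\[
 \Theta(Y)(y,i',t)=\kappa^{1/2}\varrho_{y,t}(Y)\kappa^{1/2},
\]
and put $\Theta(Y)=0$ on the rest of $\Omega'$. This is a completely positive contraction into $M_q(C(\Omega'))$. Continuity holds because the entries of $\pi_y(Y(t))$ vanish at pairs of weight zero.

If $Y$ has bounded propagation, then $\varrho_{y,t}(Y)$ is a band matrix whose width is bounded in terms of $Y$ and $\|m\|$. Such $Y$ are dense in $\mathcal B$. So for each $Y$ we have $\|[\kappa^{1/2},\varrho_{y,t}(Y)]\|\to0$ as $s_0\to\infty$, uniformly in $(y,i',t)$, $q$, $P$ and $\lambda^\pm$. Take an approximation of $\iota(\cG)$ in $\mathcal B$ with $2d+2$ colors, and compose its order zero maps with $\Theta$. Since order zero maps are weakly stable \cite[Proposition 2.5]{KW}, we can fix $s_0$ so that $\Theta\circ\iota$ admits $2d+2$ colors on $(\cG,\eps/4)$, for all $q$, $P$, $\lambda^\pm$ and $H'$.

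\emph{The remainder.} Since $\chi=1$ on $\supp\vartheta$, we have $\Theta(\iota(G))=R\,\Sigma(G)$, where $R=\Sigma(\theta)\kappa^{1/2}J_yJ_y^*\kappa^{1/2}$ commutes with the range of $\Sigma$. Let $w$ be the direct sum of $\Sigma(\theta)-R\ge0$ and the projection onto the entry $\sigma_\bullet$.

Call a slot \emph{exceptional} if $\kappa<1$ there, or if it lies within $1$ of the position of an item and that position is within $\alpha/2$ of $\Z+\frac12$. All other slots give zero rows of $\Sigma(\theta)-R$. Among $H$ consecutive items over one point $T^jy$, at most two have position within $\alpha/2$ of $\Z+\frac12$. Items belonging to different $j$ are at least $2H$ apart. Hence there are at most $e=2s_0+20+6\lceil q/H\rceil$ exceptional slots. Being exceptional is a closed condition. So there are continuous $\gamma_r\colon D'\to[0,1]$ with $\sum_r\gamma_r\le e$, such that $\gamma_r=1$ where the $r$-th slot is exceptional.

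Let $m_0$ be the number given by Lemma \ref{lem:absorb} for $\eps/4$. Choose a partition of unity $(\varphi_l)$ on $\Omega$, and points $z_l$, such that $|G-G(z_l)|<1/m_0$ on $\supp\varphi_l$ for $G\in\cG$. The number of indices $l$ can be bounded in terms of $\nu$ and $\eps$. Our list has one constant $z_l$ for each triple $(j,k,l)$ with $1\le j\le m_0$ and $0\le k\le2e+1$. After padding, it has the stated length, with $s=s_0+4$.

Put $\tau_\bullet=0$ and $\tau_r=2(\gamma_0+\dots+\gamma_r)$. For $r\in\{\bullet,0,\dots,q-1\}$ let
\[
 \widetilde V_j\delta_r=\delta_j\otimes\eta_{\tau_r}\otimes\sum_l(\varphi_l\circ\sigma_r)^{1/2}\delta_l ,
\]
and put $V_j=\widetilde V_jw^{1/2}$. This is continuous on $\Omega'$, because $\Sigma(\theta)-R$ vanishes on $\Omega$ and near the apex of $C'$. The vectors $\eta_{\tau_r}$, for $r$ exceptional or $r=\bullet$, are orthonormal. So $V_i^*V_j=\delta_{ij}w$, and $V_j$ and $V_j^*$ commute with $\omega^*(\cG)$ to within $1/m_0$. Let $h$ be the diagonal matrix with entry $j/m_0$ at $(j,k,l)$ and zero elsewhere. Then \eqref{eq:copies} holds.

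Let $1_c$ be the projection onto all constant entries. We have
\[
 \omega^*(G)=\Sigma((1-\theta)G)+\Theta(\iota(G))+(1_c-h)\omega^*(G)+(h+w)\omega^*(G).
\]
The maps $(1_c-h)\omega^*$ and $h\omega^*$ factor through finitely many point evaluations and need one color each. By Lemma \ref{lem:absorb}, the last term admits one color on $(\cG,\eps/2)$. The total is $2d+5$.
\end{proof}

We now iterate this construction. Start with a stack $(a_0,b_0)$, a margin $H_0\ge3$, and $g\in C(D_0,\R)$. Assume that at most $d$ zeros of $g$ lie over any one orbit in $S$. Put $\Omega_0=C_0$, $\cG_0=\emptyset$, $c_0=0$ and $P_{-1}=0$. Write $Q_k=q_0\cdots q_{k-1}$ and $\bar Q_k=\bar q_0\cdots\bar q_{k-1}$, and fix a metric on each $\Omega_k$ when it is constructed. Given the data of level $k$, choose an irrational $\alpha_k\in(0,1/H_k)$ and proceed in the following order.

\begin{enumerate}
\item[(i)] Choose a finite subset of $\Omega_k$ such that each point of $\Omega_k$ is within $1/(k+1)$ of a member, also after applying any composition of entries of the earlier substitutions. The list $\omega_k$ will contain every ordered pair of members as two adjacent constants. It will begin and end with $k+1$ copies of $*$. For $k\ge1$ it will also contain the list given by Lemma \ref{lem:step} for $(\cG_k,\eps_k)$. Choose $q_k$ so large that the resulting length satisfies $\bar q_k\le(1+2^{-k})q_k$. This is possible because $H_k\ge2^{k+1}c_k$.

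\item[(ii)] Put $\eps_{k+1}=1/((k+1)\bar Q_{k+1})$ and $c_{k+1}=c((k+1)^2\bar Q_{k+1},\eps_{k+1})$. Choose $H_{k+1}\ge\max\{2H_k,2^{k+2}c_{k+1}\}$.

\item[(iii)] Let $O_k$ be the open set of $x$ for which at most $44d$ pairs $(j,i)$ with $|j|\le5P_{k-1}$ give a zero $(T^jx,i)$ of $g$. Put $K_k=\{m_k\ge1\}\sm O_k$. This compact set misses $S$. For $k=0$ that is our assumption on $g$. For $k\ge1$ and $m_k(x)>0$, we also use that no point occurs more than $44$ times among these $T^jx$, by Lemma \ref{lem:tiles}(2). Thus the points of $K_k$ are aperiodic and recurrent. So for large $P_k\ge5P_{k-1}$, Lemma \ref{lem:tiles} applies to $m_k$, $K_k$ and
\[
 L_k=88(H_{k+1}+4)q_kH_k .
\]
This determines the stack $(a_{k+1},b_{k+1})$, the space $\Omega_{k+1}$ and the substitution $\omega_k$.

\item[(iv)] For each $j\le k$, take the first $k+1$ terms of a fixed dense sequence in the unit ball of $C(\Omega_j)$. Let $\cG_{k+1}$ consist of their pullbacks to $\Omega_{k+1}$ under all compositions of entries of $\omega_j,\dots,\omega_k$. There are at most $(k+1)^2\bar Q_{k+1}$ of them.
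\end{enumerate}

The ratios $\bar Q_k/Q_k$ are bounded. Since $\prod(1+\alpha_k)\le2$, Lemma \ref{lem:tiles}(3) gives
\begin{equation}\label{eq:mass}
 Q_k\int m_k\,d\mu\le2\int m_0\,d\mu .
\end{equation}

Let $X'$ be the space of the following configurations. For each $k$, the set $\Z$ is tiled by intervals of length $\bar Q_k$, called $k$-blocks, and each of them carries a letter from $\Omega_k$. A $(k+1)$-block with letter $z$ is a union of $k$-blocks whose letters spell $\omega_k(z)$. With the product topology $X'$ is compact, metrizable and infinite. Let $T'$ be the shift.

\begin{lem}\label{lem:aux}
The system $(X',T')$ is minimal, and $C(X')\rtimes\Z$ has finite nuclear dimension. Hence $(X',T')$ has the small boundary property.
\end{lem}

\begin{proof}
For large $k$, a given finite window lies in two adjacent $k$-blocks. By (i), their contents are reproduced to within $1/(k+1)$ inside every $(k+1)$-block. So every orbit is dense.

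The towers of $k$-blocks give compatible homomorphisms $M_{\bar Q_k}(C(\Omega_k))\to C(X')\rtimes\Z$, where the connecting maps are $\mathrm{id}\otimes\omega_k^*$. By (iv) and Lemma \ref{lem:step}, the inductive limit has nuclear dimension at most $2d+4$. So does its image $B$.

Consider finitely many elements $fu^j$, where each $f$ depends on finitely many blocks. For large $k$, let $\gamma\colon X'\to[0,1]$ be the function of the distance from $0$ to the nearest end of a $(k+1)$-block which is $1$ on $[0,k/4]$, is $0$ beyond $k/2$, and is linear in between. It almost commutes with the $fu^j$. The elements $(1-\gamma)^{1/2}fu^j(1-\gamma)^{1/2}$ lie in $B$. The elements $\gamma^{1/2}fu^j\gamma^{1/2}$ lie in one matrix algebra, because $\omega_k$ begins and ends with constants. By \cite[Lemma 1.2]{HW}, the crossed product has nuclear dimension at most $2d+5$. Now apply Theorem \ref{thm:quoted}(3).
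\end{proof}

For each $l$ there is a continuous map $\varsigma_l\colon\Omega_l\to X'$ such that $\varsigma_l(z)$ has an $l$-block with letter $z$ starting at $0$. Indeed, for each $k\ge l$, place the $k$-block containing $0$ at the entry $\sigma_\bullet$ of a $(k+1)$-block with letter $z\in\Omega_k\subset\Omega_{k+1}$. These blocks exhaust $\Z$.

\begin{proof}[Proof of Proposition \ref{prop:stack}]
Choose $H_0\ge3$ with $(96+88d)/H_0<\eta/2$, and put $H=H_0+2$. Extend $g$ to $D_0\supset D$. By Lemmas \ref{lem:lower} and \ref{lem:generic}, after a small perturbation we may assume that at most $d$ zeros of $g$ lie over any orbit in $S$. Carry out the construction above.

A \emph{chain} of length $l$ consists of pairs $(x_k,i_k)$ for $0\le k\le l$, and integers $j_k$ and $s_k$ for $0\le k<l$. We require that $x_k=T^{j_k}x_{k+1}$, that $s_k$ is a slot of $(x_{k+1},i_{k+1})$, and that
\begin{equation}\label{eq:chain}
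\begin{gathered}
 a_k(x_k)+H_k+1\le i_k\le b_k(x_k)-H_k-1\qquad(k\le l),\\
 |p_{x_{k+1}}(j_k,i_k)-s_k|\le\tfrac12\qquad(k<l),
\end{gathered}
\end{equation}
where positions are those of level $k$. The chain is \emph{strict} if all these inequalities are strict. Note that $|j_k|\le4P_k$. Each slot is used by at most one item, so at most $Q_k$ chains end at a given item of level $k$. By invariance, the starting points of the chains which end in a Borel set $G$ of level $k$ items have measure at most $Q_k\widehat\mu(G)$.

Let $U_l\subset D_0$ be the set of starting points of strict chains of length $l$. These sets are open and decreasing, and $D\subset U_0$. By the disjointness in Lemma \ref{lem:tiles}(1), a strict chain is determined by its starting point and its length. Its integer data are therefore locally constant on $U_l$. Its slots specify a place $r\in[0,\bar Q_l)$ at which the configuration $\varsigma_l(x_l,i_l,1)$ has the level zero letter $(x_0,i_0,1)$. Define a continuous map $\Psi\colon U_l\to X'$ by
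\[
 \Psi(x_0,i_0)=T'^{\,r}\varsigma_l(x_l,i_l,1).
\]

Let $g'\in C(X',\R)$ take the value $t\,g(x,i)$ when the level zero letter at $0$ is $(x,i,t)$. Then $g'\circ\Psi=g$. By Lemma \ref{lem:aux}, $g'$ has an $\eps$-sign off a closed set $F'$ which has measure zero for all invariant probability measures. Put
\[
 F=D\cap\Big(\Psi^{-1}(F')\ \cup\ \partial U_l\ \cup\ (\{g=0\}\sm U_l)\Big).
\]
This set is closed. On $D\sm F$ we obtain an $\eps$-sign for $g$ by pulling back along $\Psi$ on $U_l$, and by taking the sign of $g$ outside $\overline{U_l}$. It remains to estimate the three parts of $F$. Write $\mathbf m=\int m_0\,d\mu$.

\emph{The set $\Psi^{-1}(F')$.} A segment of length $\bar Q_l$ in $X'$ meets $F'$ at most $o(\bar Q_l)$ times, uniformly in the segment. At most $m_l(y)$ items of level $l$ lie over a point $y$. By \eqref{eq:mass}, we can therefore fix $l$, independently of $\mu$, so that $\widehat\mu(\Psi^{-1}(F'))\le\eta\mathbf m/2$.

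\emph{The set $\partial U_l$.} By compactness, each of its points starts a chain in which some inequality in \eqref{eq:chain} is an equality, say at level $k$. Over a given point $x_k$, the first line gives equality for at most two items. For the second line there are at most $44$ choices of $j_k$, and each gives at most one item because $\alpha_k$ is irrational. Also $m_k(x_k)\ge2H_k$. Hence
\[
 \widehat\mu(\partial U_l)\le\sum_k46\,Q_k\,\mu(\{m_k\ge2H_k\})\le\sum_k\frac{46}{H_k}\mathbf m .
\]

\emph{The zeros of $g$ in $U_k\sm U_{k+1}$, for $k<l$.} Let $(x_k,i_k)$ be the end of the strict chain of such a zero. Suppose first that $x_k\in O_k$. Since $|j_0+\dots+j_{k-1}|\le5P_{k-1}$, at most $44d$ zeros have chains ending over $x_k$. So these zeros have measure at most $44d\,\mu(\{m_k\ge2H_k\})\le44d\,\mathbf m/H_k$.

Otherwise $x_k\in K_k$. By Lemma \ref{lem:tiles}(1), there is $y=T^{-j}x_k$ with $|j|\le4P_k$ and $m_{k+1}(y)>0$ such that
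\[
 p_y(j,i_k)\in[q_ka_{k+1}(y),q_kb_{k+1}(y)] .
\]
The chain has no strict extension. So this position lies in $\Z+\frac12$, a case we have already counted, or it lies within $(H_{k+1}+3)q_k$ of an endpoint. For each $y$, the latter happens for at most $2(H_{k+1}+4)q_k$ items. By Lemma \ref{lem:tiles}(3), the corresponding zeros have measure at most
\[
 Q_k\cdot2(H_{k+1}+4)q_k\cdot\frac{44}{L_k}\int m_k\,d\mu\le\frac2{H_k}\mathbf m .
\]

Since $H_k\ge2^kH_0$, we conclude that $\widehat\mu(F)\le\big(\frac\eta2+\frac{96+88d}{H_0}\big)\mathbf m\le\eta\mathbf m$.
\end{proof}

\section{The main result}\label{sec:main}

We first pass from stacks back to $X$.

\begin{prop}\label{prop:lsbp}
If $\dimnuc(A)<\infty$, then $(X,T)$ has the local small boundary property.
\end{prop}

\begin{proof}
Fix a continuous $\rho\colon X\to[0,1]$ and $\eta>0$. Let $\mathcal M$ be the set of invariant Radon measures on $T^\Z\{\rho>0\}$ with $\int\rho\,d\mu\le1$. It is vaguely compact. Take $H$ from Proposition \ref{prop:stack}, and put $m=3\rho$ and $L=44(2H+4)/\eta$. Call a compact set $K\subset\{\rho=1\}$ \emph{admissible} if it satisfies the hypotheses of Lemma \ref{lem:tiles} for $m$, $L$ and some $P$. Countably many admissible sets cover $\{\rho=1\}\sm S$.

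We claim that for admissible $K$ the set
\[
 \mathcal U=\{f\in C(X,\R):\mu(K\cap f^{-1}(0))<10\eta\text{ for all }\mu\in\mathcal M\}
\]
is open and dense. It is open because $\mathcal M$ is compact and $\mu(K\cap f^{-1}(0))$ is upper semicontinuous in $(f,\mu)$.

For density, fix $f$ and $\eps\in(0,1/2)$. Consider the stack $(\lambda^-,\lambda^+)$ given by Lemma \ref{lem:tiles}, with margin $H$. If $T^jy\in K$ and $|j|\le4P$, give this visit the position $p=M_y(j)+3/2$. For fixed $y$ these positions are at least $3$ apart. If $(y,s)$ is an item with $|p-s|\le1$, put
\[
 g(y,s)=f(T^jy),\qquad\widetilde g(y,s)=p-s-1/2 .
\]
Extend $g$ and $\widetilde g$ continuously to all items. Proposition \ref{prop:stack} gives $\eps$-signs $\sigma$ and $\widetilde\sigma$ for them, off a closed set $F_1$ with $\widehat\mu(F_1)\le6\eta$ for $\mu\in\mathcal M$.

Call $x=T^jy\in K$ \emph{good} if $\lambda^-(y)+H+1<p<\lambda^+(y)-H-1$, and no item $(y,s)$ with $|p-s|\le1$ lies in $F_1$. The good points form an open subset of $K$, on which $j$ is unique and locally constant. By Lemma \ref{lem:tiles}, its complement $F$ in $K$ satisfies
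\[
 \mu(F)\le6\eta+(2H+4)\cdot3\cdot44/L=9\eta .
\]
For good $x$, take $s\in\Z$ with $s\le p\le s+1$. Give $x$ the sign $\sigma(y,s)$ if $\widetilde\sigma(y,s)=-1$, and the sign $\sigma(y,s+1)$ otherwise. If $p$ is an integer, both choices of $s$ give $\sigma(y,p)$, because $\eps<1/2$. So this is an $\eps$-sign for $f$ on $K\sm F$.

Extend it by the sign of $f$ to an $\eps$-sign $\sigma_0$ on $K\sm F_0$, where $F_0=F\cap\{|f|\le\eps\}$. Choose a continuous $\delta\colon K\to[0,\eps]$ with zero set $F_0$. The function $(f-\eps)_+-(-f-\eps)_++\sigma_0\delta$ is continuous on $K$, is within $2\eps$ of $f$, and vanishes only on $F_0$. Extending it to $X$ within $2\eps$ of $f$ proves the claim.

Let $\eta$ range over $1/\N$. Let $\rho$ range over a countable family such that every open set $O$ is covered by the sets $\{\rho=1\}$ with $\supp\rho\subset O$. By Baire's theorem, the functions $f$ whose zero set is null are dense in $C(X,\R)$. The corresponding sets $\{f>0\}$ form the required basis.
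\end{proof}

\begin{proof}[Proof of the Theorem]
Part (1) is Lemma \ref{lem:lower} together with Proposition \ref{prop:lsbp}.

For (2), let $E$ be the union of $S$ and the set of irregular points. It is invariant. Let $x\notin E$. Every nonempty open subset of $\overline{T^\Z x}$ contains a translate of $x$, so its part outside $S$ is charged by a local measure. Hence null sets are nowhere dense in $\overline{T^\Z x}$. Thus they are thin, and Proposition \ref{prop:upper} applies.

The last assertion follows because a union of two finite dimensional subspaces of $X$ is finite dimensional.
\end{proof}

\begin{cor}
If $X$ is a countable union of finite dimensional closed sets, then
\[
 \dim S\le\dimnuc(C(X)\rtimes\Z)\le3\max\{\dim S,0\}+9 .
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:generic}, there is a basis of open sets whose boundaries meet each orbit in finitely many points. We show that such a boundary $F$ is thin with respect to $E=S$. It is nowhere dense in the closure of an aperiodic recurrent orbit. Let $F_0$ be the set of points of $F\sm S$ with no later visit to $F$. Its translates are disjoint and cover $F\sm S$. If $\mu$ is a local measure and $V$ is open and relatively compact in its domain, then
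\[
 \int_{F_0\cap V}\sum_j1_V\circ T^j\,d\mu\le\mu(V)<\infty .
\]
The integrand is infinite by recurrence, so $\mu(F_0)=0$. Now use Lemma \ref{lem:lower} and Proposition \ref{prop:upper}.
\end{proof}

\begin{cor}\label{cor:locmin}
Suppose that every point outside $S$ lies in a locally closed invariant set in which all orbits are dense. Then $C(X)\rtimes\Z$ has finite nuclear dimension if and only if $\dim S<\infty$ and $(X,T)$ has the local small boundary property.
\end{cor}

\begin{proof}
Let $Q$ be such a set, and let $x\in Q\sm S$. Each orbit in $Q$ is dense and $Q$ has no isolated points, so $Q$ misses $S$. Take a compact neighborhood $K$ of $x$ in $Q$. Finitely many translates of $K$ cover any compact subset of $Q$. Normalize the counting measures on $(T^jx)_{|j|\le r}$ so that $K$ has mass one. A vague limit is a nonzero invariant Radon measure on $Q$, and it has full support. Since $Q$ is closed in an open invariant set, this is a local measure. So $x$ is regular.
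\end{proof}

This corollary contains case (b) of the introduction. For the last application we use the following result of \cite{OA2}. A separable nuclear $C^*$-algebra with no nonzero elementary ideal subquotient has finite nuclear dimension if and only if it is $\mathcal Z$-stable, and its nuclear dimension is then at most one.

\begin{cor}
Suppose that $T$ is aperiodic and every point is almost periodic. Then the following are equivalent: $(X,T)$ has the small boundary property; $\dimnuc(A)<\infty$; $\dimnuc(A)\le1$; $A$ is $\mathcal Z$-stable.
\end{cor}

\begin{proof}
Here $S=\emptyset$. Let $\mu$ be a local measure, and let $V$ be open with $\mu(V)<\infty$. The points all of whose segments of length $R$ meet $V$ form an invariant set of measure at most $R\mu(V)$. As $R$ varies, these sets cover $V$. So the small boundary property and its local version coincide, and Corollary \ref{cor:locmin} gives the first equivalence.

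Since the action is free, every ideal subquotient of $A$ has the form $C_0(Q)\rtimes\Z$ with $Q$ locally closed and invariant. If it were elementary, $Q$ would be a single discrete orbit, and there are none. The remaining equivalences follow from \cite{OA2}.
\end{proof}

\end{document}
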